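\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ee}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fd}{\mathfrak d}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\div}{\operatorname{div}}

\title[Facet dynamics as a sharp-interface limit]{Facet dynamics as the sharp-interface limit of crystal growth with slope selection}
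\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider fourth- and sixth-order equations for the height of a two-dimensional crystal surface, with a quartic potential that selects four slopes (square symmetry) or three slopes (trigonal symmetry). As the width of the edges tends to zero, well-prepared solutions converge to a piecewise affine surface whose facet heights follow the gradient flow of the weighted edge length. This justifies the facet dynamics that Watson and Norris derived by formal asymptotics. The convergence lasts as long as the limiting surface has stable vertices and continuous energy, and so includes times at which facets shrink to points. The proof couples a modulated energy with the conservation laws generated by translations of the graph. It needs no description of the solution near the vertices.
\end{abstract}

\maketitle
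\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}

A crystal surface that is unstable at zero slope breaks up into planar facets, which then coarsen. The standard continuum model for its height $h_\ee$ over a flat torus $\T=\R^2/\Lambda$ is
\begin{equation}\label{pde}
\p_th_\ee=-(-\Delta)^j\Big(\kappa\ee\Delta^2h_\ee-\frac1\ee\div DW(\nabla h_\ee)\Big),\qquad j\in\{0,1\}.
\end{equation}
It is the gradient flow, in $L^2$ for $j=0$ and in $H^{-1}$ for $j=1$, of
\[
E_\ee(h)=\int_\T\frac{\kappa\ee}2|\nabla^2h|^2+\frac1\ee W(\nabla h)\dd x .
\]
The potential $W$ vanishes on a finite set $K$ of preferred slopes. The case $j=0$ models molecular beam epitaxy with slope selection \cite{Siegert,ORS,MG}. Equations with $j=1$ model faceting by surface diffusion \cite{Savina}.

For small $\ee$ the graph is nearly polyhedral, and its energy is carried by the edges. Sharp-interface descriptions of the motion have been used since the work of Siegert \cite{Siegert}, Ortiz, Repetto and Si \cite{ORS}, and Moldovan and Golubovi\'c \cite{MG}. Watson and Norris \cite{WN} expanded a principle of maximal dissipation and found that the fourth-order equation reduces to a finite system of ordinary differential equations. Each facet $F$ keeps its slope, and its height $a_F$ obeys
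\begin{equation}\label{pads}
|F|\,\dot a_F=-\frac{\p E}{\p a_F},\qquad E=\text{weighted length of the edges}.
\end{equation}
They called this a piecewise-affine dynamic surface. It accounts for the coarsening law $t^{1/3}$ and underlies large-scale simulations \cite{WN,NW}.

To our knowledge, the passage from \eqref{pde} to \eqref{pads} has not been proved. Well-posedness of such equations is known \cite{LL,KNR}, and Kohn and Yan \cite{KY} proved an upper bound on the coarsening rate. Conti, Fonseca and Leoni \cite{CFL} found the $\Gamma$-limit of energies like $E_\ee$ with two wells, for which edges do not meet. In one dimension the slope solves the Cahn--Hilliard equation when $j=0$, and the motion is exponentially slow \cite{BH}. Indeed, the force in \eqref{pads} is generated at the vertices, which exist only in two dimensions.

There are two obstacles. First, \eqref{pde} has no comparison principle, and a matched expansion would require inner solutions at the vertices, about which little is known. Second, the order parameter $\nabla h_\ee$ is a gradient. Forces therefore travel across the facets through the stress $\ee^{-1}DW(\nabla h_\ee)$, which is not bounded by the energy density.

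In this paper we prove the convergence for the square and trigonal quartic potentials and for both values of $j$. The argument follows the energy-dissipation scheme of Sandier and Serfaty \cite{SS}. As in the work of Colliander and Jerrard on vortices \cite{CJ}, errors are bounded by an energy excess and removed by Gronwall's lemma. Near the edges we use the modulated energy density of Fischer, Laux and Simon \cite{FLS}. Three ingredients make this work for \eqref{pde}.
\begin{itemize}[leftmargin=2em]
\item \emph{Stability of faceted surfaces.} We subtract from the energy that of the polyhedron with the same facet heights. By counting kinks on lines, we show that the difference is non-negative and controls the area on which the two surfaces disagree.
\item \emph{Conservation laws.} The equation is invariant under translations of the graph in $\R^3$. We test it with a field that is a translation near each vertex, so that the vertices drop out. Conservation laws were combined with a modulated energy by Wang \cite{Wang} for the matrix-valued Allen--Cahn equation, where they eliminate the singular term altogether. Here a singular term remains where two translations are joined, but it is quadratic in the tangential slope.
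\item \emph{Cut-offs adapted to the solution.} Small islands of a wrong slope could make the remaining term large. We join the translations only along lines that avoid these islands. Good lines play a related role in the static theory of Conti and Schweizer \cite{CS}.
\end{itemize}

\subsection{Main results}

Let $w(u)=\frac14(1-u^2)^2$ and $\sigma=\int_{-1}^1\sqrt{2w}=\frac{2\sqrt2}3$. We take $W(p)=\sum_kw(u_k(p))$ with one of the following families of affine functions $u_k$.
\begin{itemize}[leftmargin=2em]
\item \emph{Square model:} $u_k(p)=p_k$ for $k=1,2$. Here $K=\{\pm1\}^2$ and $\kappa=1$.
\item \emph{Trigonal model:} $u_k(p)=\frac13(4q_k\cdot p-1)$ for $k=1,2,3$, where $q_k$ are unit vectors with sum zero. Here $K=\{q_1,q_2,q_3\}$ and $\kappa=\frac83$.
\end{itemize}
The first is the basic model of \cite{Siegert}. The second is the three-phase potential of \cite{BL}; in polar coordinates it reads $\frac8{27}(2-3|p|^2-2|p|^3\cos3\phi+3|p|^4)$. In both cases the vectors $b_k=Du_k$ satisfy $\sum_kb_k\otimes b_k=\kappa I$.

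A \emph{faceted surface} is a continuous function $h:\T\to\R$ that is locally affine, with slope in $K$, outside finitely many segments. Let $\Gamma$ be the set of points near which $h$ is not affine. It consists of straight \emph{edges} $e$ and of \emph{vertices} $v$. On an edge that is a closed curve we mark one point and count it as a vertex. The \emph{facets} $F$ are the components of $\T\setminus\Gamma$, and $p_F$ is the slope on $F$. We set
\[
E(h)=\sum_e\sigma_e|e|,\qquad \sigma_e=\sigma\,\#\{k: u_k(\nabla h)\text{ jumps across }e\}.
\]
In the square model, horizontal and vertical edges have $\sigma_e=\sigma$ and diagonal edges have $\sigma_e=2\sigma$. In the trigonal model $\sigma_e=2\sigma$ always.

\begin{definition}\label{def:stable}
A vertex $v$ is \emph{stable} if it is one of the following:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item a marked point;
\item a \emph{triple junction}, where exactly three edges meet, none of whose angles is $3\pi/2$;
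\item in the square model, a \emph{cross}, near which $h=h(v)+\alpha_1|x_1-v_1|+\alpha_2|x_2-v_2|$ with $\alpha_k=\pm1$.
\end{enumerate}
At a cross we put $\theta_v=\sqrt2-1$ if $\alpha_1=\alpha_2$ (an apex) and $\theta_v=\sqrt2$ otherwise (a saddle).
\end{definition}

Let $h$ have $N$ facets and only stable vertices, and put $N_F=(-p_F,1)\in\R^3$. For $a=(a_F)\in\R^N$, let $X_v(a)\in\R^3$ solve
\[
X_v(a)\cdot N_F=a_F\qquad\text{for all facets }F\text{ at }v .
\]
A prime denotes the first two components of a vector in $\R^3$. At a triple junction the solution is unique. At a marked point we choose $X_v'(a)$ normal to the edge. At a cross a solution exists exactly when
\[
m_v(a):=a_{++}+a_{--}-a_{+-}-a_{-+}=0,
\]
where the four facets are labelled by their slopes. Let $\cV=\{a:m_v(a)=0\text{ at all crosses}\}$.

For small $a\in\cV$, raising each facet $F$ by $a_F$ translates the graph near $v$ by $X_v(a)$. This gives a faceted surface $h_a$ with facets $F(a)$. If $\tau_{e,v}$ is the unit tangent of $e$ pointing away from $v$, then
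\begin{equation}\label{gamma}
E(h_a)=E(h)+\gamma\cdot a,\qquad \gamma\cdot a:=-\sum_{v\text{ triple}}\ \sum_{e\ni v}\sigma_e\,\tau_{e,v}\cdot X_v'(a),
\end{equation}
because $\sum_{e\ni v}\sigma_e\tau_{e,v}=0$ at the other vertices. The second formula defines $\gamma\cdot a$ for all $a\in\R^N$.

For functions of mean zero write $\|f\|=\|(-\Delta)^{-j/2}f\|_{L^2}$, with scalar product $\langle\cdot,\cdot\rangle$. The \emph{facet velocity} $c(a)\in\cV$ is the minimizer of
\[
\frac12\Big\|\sum_Fc_F\chi_{F(a)}\Big\|^2+\gamma\cdot c\qquad\text{among }c\in\cV\text{ with }\sum_F|F(a)|c_F=0 .
\]
Put $V(a)=\sum_Fc_F(a)\chi_{F(a)}$ and $\psi(a)=(-\Delta)^{-j}V(a)$, a function of mean zero. Both $\gamma$ and the $m_v$ vanish on $(1,\dots,1)$. Hence there are multipliers $\mu_v(a)$, one for each cross, such that
\begin{equation}\label{EL}
\sum_Fb_F\int_{F(a)}\psi(a)\dd x+\gamma\cdot b+\sum_v\mu_v(a)m_v(b)=0\qquad\text{for all }b\in\R^N .
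\end{equation}
We call $h$ \emph{admissible} if its vertices are stable and the multipliers at $a=0$ can be chosen with
\begin{equation}\label{lock}
|\mu_v|<\sigma\theta_v\qquad\text{at every cross}.
\end{equation}
For admissible $h$ the equation $\dot a=c(a)$, $a(0)=0$, has a unique local solution, and the surfaces $h_{a(t)}$ are admissible (Lemma \ref{lem:vel}). If $j=0$ and there are no crosses, this equation is \eqref{pads}.

\begin{definition}\label{def:flow}
A \emph{facet flow} on $[0,T]$ is a family of faceted surfaces $h\in C([0,T];L^2(\T))$ such that $t\mapsto E(h(t))$ is continuous and the following holds. For each $t_0<T$ the surface $h(t_0)$ is admissible, and $h(t_0+t)=h(t_0)_{a(t)}$ for small $t\ge0$, where $\dot a=c(a)$ and $a(0)=0$.
\end{definition}

The number of facets and their adjacency may change along a facet flow. For smooth data, \eqref{pde} has a global smooth solution, since it is semilinear and the energy bounds $DW(\nabla h_\ee)$ in every $L^q$, $q<\infty$.

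\begin{theorem}[Convergence to facet dynamics]\label{thm:main}
Consider the square or the trigonal model, with $j=0$ or $j=1$. Let $h$ be a facet flow on $[0,T]$, and let $h_\ee$ be smooth solutions of \eqref{pde} such that
\begin{equation}\label{prepared}
h_\ee(0)\to h(0)\ \text{ in }L^2(\T),\qquad E_\ee(h_\ee(0))\to E(h(0)).
\end{equation}
Then, as $\ee\to0$,
\[
h_\ee\to h\ \text{ in }C([0,T];W^{1,4}(\T)),\qquad E_\ee(h_\ee(t))\to E(h(t))\ \text{ for every }t\in[0,T].
\]
Data satisfying \eqref{prepared} exist for every faceted surface $h(0)$.
\end{theorem}

\begin{remark}
We add some comments on the statement.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item \emph{Triple junctions.} In the trigonal model the angles at a triple junction are $(120^\circ,120^\circ,120^\circ)$ or $(60^\circ,60^\circ,240^\circ)$. Every surface with only triple junctions is therefore admissible. In the square model, a triple junction has one horizontal, one vertical and one diagonal edge. The stable ones have angles $(90^\circ,135^\circ,135^\circ)$ or $(90^\circ,45^\circ,225^\circ)$. They are the ends of the diagonal edges produced by splitting an apex or a saddle.

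\item \emph{Time scale.} The function $\ee^{-1}h_\ee(\ee x,\ee^{3+2j}t)$ solves \eqref{pde} with $\ee=1$. Thus the theorem describes structures of size $L\gg1$ over times of order $L^3$ for $j=0$ and $L^5$ for $j=1$.

\item \emph{A global example with vanishing facets.} Take the trigonal model with $j=0$, and suppose that $q_k\cdot\lambda\neq0$ for all $k$ and all $\lambda\in\Lambda\setminus\{0\}$. The surface $h^0(x)=\max_{\lambda\in\Lambda}\min_kq_k\cdot(x-\lambda)$ has only triple junctions and three facets, each of area $|\T|/3$. It is stationary, since every $h^0_a$ is a translate of it. Near the peak $x=0$ replace $h^0$ by $\min\{h^0,\max_kq_k\cdot x-l\}$ with $l>0$ small. This creates three facets of area $A=2\sqrt3\,l^2/9$ and adds $8\sigma l$ to the energy. The law \eqref{pads} gives
\[
\dot l=-\frac{8\sigma}3\Big(\frac1A+\frac1{|\T|/3-A}\Big).
\]
The new facets vanish in finite time, and the surface is at rest afterwards. Theorem \ref{thm:main} applies for every $T$.

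\item \emph{The hypotheses at the vertices.} The junction $-x_1-x_2+2\min\{x_1,x_2\}_+$ of the square model has an angle $3\pi/2$. On any square $[0,l]^2$ it can be replaced by $-x_1-x_2+2(x_1+x_2-l)_+$ without changing $E$. A new facet can thus appear there at no cost, which is why this junction is excluded. Splitting a cross costs $\sigma\theta_v|m_v(a)|$, so \eqref{lock} says that the force on the cross is too small to split it.

\item \emph{What is not covered.} We do not treat times at which the energy jumps, as when two parallel edges annihilate, or the splitting of a cross. We do not obtain a rate of convergence.
\end{enumerate}
\end{remark}

\section{Preliminaries}

\subsection{The limiting energy}

For a function $g$ we abbreviate $u_k(\nabla g)$ to $u_k$. Since $\sum_k|\nabla u_k|^2=\kappa|\nabla^2g|^2$, the density of $E_\ee$ is
\[
\fe_\ee=\sum_k\fe_{\ee,k},\qquad \fe_{\ee,k}=\frac\ee2|\nabla u_k|^2+\frac1\ee w(u_k).
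\]
Let $\Phi(u)=2^{-1/2}\int_0^u(1-t^2)_+\dd t$, so that $\Phi(\pm1)=\pm\sigma/2$ and $|\nabla\Phi(u_k)|\le\fe_{\ee,k}$. Define
\[
\cX=\{g\in W^{1,\infty}(\T):\nabla g\in BV(\T;K)\},\qquad E(g;\cdot)=\frac\sigma2\sum_k|Du_k| .
\]
For faceted surfaces, $E(g):=E(g;\T)$ agrees with the previous definition. The first lemma is the classical argument of \cite{Modica}, applied to each $u_k$.

\begin{lemma}[Compactness]\label{lem:comp}
If $E_\ee(g_\ee)$ and $\int_\T g_\ee$ are bounded as $\ee\to0$, a subsequence of $g_\ee$ converges in $W^{1,4}(\T)$ to some $g\in\cX$. Every weak-$*$ limit of $\fe_\ee\dd x$ along this subsequence is at least $E(g;\cdot)$.
\end{lemma}

\begin{proof}
The functions $\Phi(u_k)$ are bounded in $BV$, and $\Phi$ is injective on $[-1,1]$. Moreover $w(u_k)\to0$ in $L^1$, so $(|u_k|-1)_+\to0$ in $L^4$. Hence a subsequence of $u_k$ converges in $L^4$ to a $BV$ function with values $\pm1$. The gradient is an affine function of the $u_k$. The last assertion follows from $|\nabla\Phi(u_k)|\le\fe_{\ee,k}$.
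\end{proof}

\begin{lemma}[Well-prepared data]\label{lem:rec}
For each faceted surface $h$ there are smooth $g_\ee\to h$ in $L^2$ with $E_\ee(g_\ee)\to E(h)$.
\end{lemma}

\begin{proof}
Let $Q$ be smooth and even, with $Q(z)=|z|$ for large $|z|$. Near an edge, $h$ is an affine function plus a multiple of $|n|$, where $n$ is the normal coordinate. Replace $|n|$ by $\ee Q(n/\ee)$. Each $u_k$ that jumps becomes $\pm Q'(n/\ee)$, and the others stay constant. These changes do not overlap outside discs of radius $C_Q\ee$ about the vertices. In the discs of twice that radius, interpolate to the constant $h(v)$ with a cut-off; this costs $O(\ee)$. The energy tends to $\sigma^{-1}E(h)\int_\R\frac12(Q'')^2+w(Q')$. Now let $Q'$ approach $\tanh(z/\sqrt2)$ and take a diagonal sequence.
\end{proof}

Let $g\in\cX$. Since $D\nabla g$ is symmetric, the jump of $\nabla g$ is parallel to the normal of the jump set. Checking the finitely many possible jumps gives
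\begin{equation}\label{slice}
E(g;\cdot)=\begin{cases}
\dfrac\sigma2\big(|D_1u_1|+|D_2u_2|\big)+\sigma(\sqrt2-1)|D_2u_1|&\text{(square)},\\[2mm]
\dfrac\sigma{\sqrt3}\displaystyle\sum_k|q_k\cdot Du_k|&\text{(trigonal)}.
\end{cases}
\end{equation}
Apart from the mixed term $|D_2u_1|$, the energy thus counts the jumps of $u_k$ on lines parallel to $b_k$. We use the standard slicing theory of $BV$ functions \cite[Section 3.11]{AFP}.

\subsection{Geometry of an admissible surface}\label{sec:geom}

From here until the last paragraph of the paper, $h$ is a fixed admissible surface. Constants $C$ depend only on $h$ and the model.

Choose $r>0$ so that the discs $B(v,4r)$ are embedded, have disjoint closures, and meet $\Gamma$ only in radii. For an edge $e$ from $v$ to $v'$, put $\tau=\tau_{e,v}$, choose a unit normal $\nu$, and use coordinates $x=v+s\tau+n\nu$. Fix $\rho\ll r$ so small that the rectangles
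\[
R_e=\{r<s<|e|-r,\ |n|<3\rho\}
\]
are embedded and disjoint, and that $\dist(x,\Gamma)=|n|$ in $R_e$. Put
\[
R_e'=\{3r\le s\le4r,\ |n|\le2\rho\}\subset R_e .
\]
Let $p^\pm$ be the slope of $h$ on $R_e\cap\{\pm n>0\}$, and let $\iota_k=\frac12(u_k(p^+)-u_k(p^-))\in\{0,\pm1\}$. Then $\sigma_e=\sigma\sum_k\iota_k^2$, and $\iota_k=0$ exactly when $b_k\perp\nu$.

On the line through $p^-$ and $p^+$ we have $u_k=\iota_kt$ with a common $t\in\R$ if $\iota_k\ne0$, and $u_k=\pm1$ otherwise. There $DW=w'(t)\sum_k\iota_kb_k=\frac\kappa2w'(t)(p^+-p^-)$ is parallel to $\nu$. Since $DW$ is cubic and vanishes on $K$,
\begin{equation}\label{DW}
|\tau\cdot DW(p)|\le C|\tau\cdot(p-p^+)|(1+|p|^2),\qquad |DW(p)|\le C|p-p_F|(1+|p|^2).
\end{equation}

Next choose $\fd\in C^\infty(\T)$ with $|\fd-\dist(\cdot,\Gamma)|<\rho/16$. By Sard's theorem there is a compact interval $I_0\subset(\rho/2,3\rho/4)$ of regular values of $\fd$. The set
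\[
U=\fd^{-1}(I_0)\subset\{\rho/4<\dist(\cdot,\Gamma)<\rho\}
\]
is diffeomorphic to $I_0\times J_0$, with first coordinate $\fd$, where $J_0$ is a finite union of circles.

\begin{lemma}[Regularity of the velocity]\label{lem:vel}
For small $a\in\cV$, the velocity $c(a)$ is Lipschitz in $a$, and $\psi(a)$ is bounded in $L^\infty$. If $j=1$, then $a\mapsto\psi(a)$ is Lipschitz into $L^\infty\cap H^1$. The multipliers can be chosen Lipschitz in $a$, with $|\mu_v(a)|\le\vartheta\sigma\theta_v$ for a fixed $\vartheta<1$.
\end{lemma}

\begin{proof}
The symmetric difference of $F(a)$ and $F(b)$ is covered by boundedly many rectangles of bounded length and width $C|a-b|$. Let $f$ be supported in such a rectangle, with $|f|\le1$. The trace inequality gives $\|f\|_{H^{-1}}\le C|a-b|$. The convolution of $f$ with the Green function is also bounded by $C|a-b|$, because the logarithm is uniformly integrable along segments. So the positive definite quadratic problem that defines $c(a)$ has Lipschitz coefficients, and the claims on $c$ and $\psi$ follow.

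By \eqref{EL}, the vector $(\int_{F(a)}\psi(a)+\gamma_F)_F$ is a Lipschitz function of $a$ with values in $\cV^\perp$. Apply a fixed right inverse of $\mu\mapsto\sum_v\mu_vm_v$ to its increment from $a=0$, and use \eqref{lock}.
\end{proof}

\subsection{Adapted cut-off functions}

\begin{lemma}\label{lem:cut}
Let $I$ be a compact interval, and let $J$ be a compact interval or a finite union of circles. There are $A_0,C>0$ with the following property. Let $y_\ee$ be smooth, possibly vector-valued, functions on $I\times J$ with
\begin{equation}\label{cuthyp}
\limsup_{\ee\to0}\int_{I\times J}\ee|\nabla y_\ee|^2+\frac1\ee|y_\ee|^2\chi_{\{|y_\ee|\le1/4\}}+|y_\ee|^2\le A\le A_0 .
\end{equation}
Then for small $\ee$ there are smooth non-decreasing functions $\eta=\eta_\ee$ on $\R$, equal to $0$ to the left of $I$ and to $1$ to the right of $I$, such that $\omega:=\eta'+\ee|\eta''|$ satisfies
\[
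\omega\le C,\qquad\limsup_{\ee\to0}\frac1\ee\int_{I\times J}\omega(s)|y_\ee|^2\le CA .
\]
\end{lemma}

\begin{proof}
Let $I'$ be the middle half of $I$, and let $G$ be the set of $s\in I'$ with $\max_J|y_\ee(s,\cdot)|\le\frac14$. If $s\in I'\setminus G$, then on some component of $J$ either $|y_\ee|\ge\frac18$ throughout, or $|y_\ee|$ crosses $[\frac18,\frac14]$. In both cases the integrand of \eqref{cuthyp} has integral at least $1/C$ over $\{s\}\times J$; in the second case use $\ee|\nabla y|^2+|y|^2/\ee\ge2|y||\nabla y|$. Hence $|G|\ge|I|/4$ if $A_0$ and $\ee$ are small.

Define $\eta'=|G|^{-1}\chi_G*\varrho_\ee$, where $\varrho_\ee$ is a standard mollifier supported in $(-\ee,\ee)$. Then
\[
\omega(s)\le C\ee^{-1}|G\cap(s-\ee,s+\ee)|\le C.
\]
For $s'\in G$ and $|s-s'|<\ee$ we have
\[
|y_\ee(s,\cdot)|^2\le2|y_\ee(s',\cdot)|^2+2\ee\int_{s'-\ee}^{s'+\ee}|\p_sy_\ee|^2 .
\]
Integrating in $s$, $s'$ and over $J$ gives
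\[
\frac1\ee\int_{I\times J}\omega|y_\ee|^2\le\frac C\ee\int_{G\times J}|y_\ee|^2+C\ee\int_{I\times J}|\p_sy_\ee|^2 .
\]
Since $|y_\ee|\le\frac14$ on $G\times J$, the claim follows from \eqref{cuthyp}.
\end{proof}

\section{The modulated energy}

For each facet fix $\zeta_F\in C_c^\infty(F\cap\{\dist(\cdot,\Gamma)>\rho\})$ with integral one. For $g\in\cX$ define the facet heights
\[
a_F=a_F(g)=\int_\T(g-h)\zeta_F\dd x ,
\]
and let $\bar a$ be the orthogonal projection of $a$ onto $\cV$. Call $g$ \emph{$\delta$-close} to $h$ if $\|g-h\|_{L^\infty}\le\delta$ and $E(g)\le E(h)+\delta$. For such $g$ and small $\delta$, put
\[
\cE_0=E(g)-E(h)-\gamma\cdot a,\qquad
Z=\bigcup_F\big\{x\in F(\bar a):g(x)\ne h_{\bar a}(x)+a_F-\bar a_F\big\}.
\]
Note that $\nabla g=\nabla h_{\bar a}$ a.e.\ outside $Z$. On $R_e$ define the non-negative measure
\[
D_e=\frac\sigma2\sum_k\big(|Du_k|-\iota_k\,\nu\cdot Du_k\big).
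\]

\begin{proposition}[Coercivity]\label{prop:coer}
There is $\delta_0>0$ such that every $g\in\cX$ that is $\delta_0$-close to $h$ satisfies
\begin{gather}
g=h+a_F\quad\text{on }F\cap\{\dist(\cdot,\Gamma)\ge\rho/4\},\label{rigid}\\
\sum_eD_e(R_e')+\sigma\sum_v\theta_v|m_v(a)|\le\cE_0,\label{coer1}\\
|a-\bar a|+|Z|\le C\cE_0 .\label{coer2}
\end{gather}
\end{proposition}

\begin{proof}
It suffices to consider a sequence of functions $g$ that are $\delta$-close with $\delta\to0$, and to prove the claims for all late terms with a fixed $C$. Along the sequence, $\nabla g\to\nabla h$ in $L^1$ by $BV$ compactness. By lower semicontinuity, $E(g;\cdot)\to E(h;\cdot)$ weakly-$*$.

\smallskip\noindent\emph{Step 1. Rigidity inside the facets.}
Let $Q\subset F$ be a closed square. Since $E(g;Q)\to0$ and $\nabla g\to p_F$ in $L^1(Q)$, we have $\nabla g\equiv p_F$ on all horizontal and vertical slices of $Q$ outside a set of vanishing measure. So there is a rectangle between $\frac12Q$ and $Q$ on whose boundary $g-h$ is constant. The mean of $\nabla g$ over this rectangle is $p_F$. As $p_F$ is an extreme point of the convex hull of $K$, we get $\nabla g=p_F$ in the rectangle. Now cover a compact connected subset of $F$ that contains $F\cap\{\dist(\cdot,\Gamma)\ge\rho/4\}$ by finitely many squares $\frac12Q$. This proves \eqref{rigid}.

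\smallskip\noindent\emph{Step 2. The edges.}
By \eqref{rigid} and the divergence theorem, every rectangle $R=R_e\cap\{s_1<s<s_2\}$ satisfies
\begin{equation}\label{edgeE}
E(g;R)=\sigma_e(s_2-s_1)+D_e(R).
\end{equation}
In particular $D_e(R_e)\to0$. The density of $D_e$ with respect to length on the jump set of $\nabla g$ takes finitely many values. It vanishes only where the normal is $\nu$ and the jump in the direction $\nu$ is $p^+-p^-$.

Call a cross-section $\{s=\mathrm{const}\}$ of $R_e$ \emph{good} if it contains only such jumps. The remaining values of $s\in(s_1,s_2)$ have measure at most $CD_e(R)$. On a good section $\nabla g$ goes from $p^-$ to $p^+$, so it jumps exactly once. By \eqref{rigid}, $g$ agrees on that section with the wedge formed by the two adjacent facets of $h$, each raised by its height $a_F$.

Choose $r'\in(r,2r)$ so that, for all edges, the sections $s=r'$ and $s=|e|-r'$ are good. We can also require that $|D\nabla g|$ does not charge them and that the traces of $\nabla g$ on them equal its slices. Let $B_v$ be the regular polygon with centre $v$ and inradius $r'$ whose sides are perpendicular to the possible edge directions. It is an octagon in the square model and a hexagon in the trigonal model. Its boundary consists of these good sections and of points covered by \eqref{rigid}. Thus $g$ and the trace of $\nabla g$ on $\p B_v$ are determined by $a$.

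\smallskip\noindent\emph{Step 3. Triple junctions and marked points.}
Let $H:\R^2\to\R$ be the cone that agrees with $h$ near $v$, with its graph translated by $X_v(a)$. Extend $g|_{B_v}$ by $H$ to the plane. By Step 2 this creates no jump of the gradient along $\p B_v$.

Each $u_k(\nabla H)$ jumps across at most two rays. On almost every line parallel to $b_k$, the functions $u_k(\nabla g)$ and $u_k(\nabla H)$ agree outside $B_v$. Their difference has integral zero, because it is a constant multiple of the derivative of $g-H$ along the line. Hence $u_k(\nabla g)$ has at least as many jumps as $u_k(\nabla H)$ on the line. This is clear if the latter has at most one jump. If it has two, the integral condition prevents $u_k(\nabla g)$ from being constant, and its two end values are equal.

In the square model we also have $|D_2u_1|(B_v)\ge|D_2u_1(B_v)|$. The right side is determined by the traces. For $H$ equality holds, since the measure $D_2u_1$ of $H$ lives on a single diagonal edge and has one sign. By \eqref{slice},
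\[
\cE_v:=E(g;B_v)-E(H;B_v)\ge0 .
\]

There is an index $k$ whose two rays lie on opposite sides of the direction $b_k$. At a marked point, any $k$ with $\iota_k\neq0$ will do. In the trigonal model the rays have directions $\pm q_1,\pm q_2,\pm q_3$. Two of the three signs agree, and we take for $k$ the remaining index. In the square model such a $k$ fails to exist only if the diagonal ray lies in the quadrant between the other two. That is the excluded angle $3\pi/2$.

For this $k$, $u_k(\nabla H)$ has exactly one jump on almost every line parallel to $b_k$. If $u_k(\nabla g)$ also has one jump, the integral condition forces $g=H$ on the line. Therefore
\begin{equation}\label{vertexarea}
|B_v\cap\{g\ne H\}|\le C\cE_v .
\end{equation}
Since each ray ends on a side perpendicular to it,
\begin{equation}\label{vertexE}
E(g;B_v)=\sum_{e\ni v}\sigma_e\big(r'-\tau_{e,v}\cdot X_v'(a)\big)+\cE_v .
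\end{equation}

\smallskip\noindent\emph{Step 4. Crosses.}
Take $v=0$. Except on the top and bottom sides of $B_v$, the trace of $\alpha_1u_1$ is the sign of $x_1$. Hence $\alpha_1D_1u_1(B_v)=4r'$, and in the same way $\alpha_2D_2u_2(B_v)=4r'$. With the non-negative measures $\varpi_k=|D_ku_k|-\alpha_kD_ku_k$, formula \eqref{slice} gives
\[
\cE_v:=E(g;B_v)-4\sigma r'=\frac\sigma2(\varpi_1+\varpi_2)(B_v)+\sigma(\sqrt2-1)|D_2u_1|(B_v).
\]
On the top and bottom sides, $u_1$ jumps at the two points $x_1=\frac12(a_{-,\beta}-a_{+,\beta})$, $\beta=\pm$. The divergence theorem yields $|D_2u_1(B_v)|=|m_v(a)|$.

On the diagonal part of the jump set, $D_1u_1=D_2u_2$ and $|D_1u_1|=|D_2u_1|$. For a saddle this gives $\varpi_1+\varpi_2\ge2|D_2u_1|$. In both cases,
\begin{equation}\label{crossE}
\cE_v\ge\sigma\theta_v|m_v(a)| .
\end{equation}
A horizontal chord of $B_v$ on which $u_1$ jumps more than once contributes at least $4$ to the slice of $\varpi_1$. Such chords have measure at most $C\cE_v$. On every other chord, $g$ consists of the two affine pieces prescribed at its ends.

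\smallskip\noindent\emph{Step 5. Summation.}
By \eqref{rigid}, $E(g;\cdot)$ is carried by the polygons $B_v$ and the rectangles $\widetilde R_e=R_e\cap\{r'<s<|e|-r'\}$. Adding \eqref{edgeE}, \eqref{vertexE} and the definition of $\cE_v$ at the crosses, and recalling \eqref{gamma}, we find
\[
\cE_0=\sum_eD_e(\widetilde R_e)+\sum_v\cE_v .
\]
With \eqref{crossE} this proves \eqref{coer1}. It follows that $|a-\bar a|\le C\sum_v|m_v(a)|\le C\cE_0$.

By Step 2, \eqref{vertexarea} and Step 4, outside a set of area $C\cE_0$ the function $g$ equals the affine piece of some facet $F$, raised by $a_F$. The region assigned to $F$ by these local descriptions differs from $F(\bar a)$ by a set of area at most $C|a-\bar a|$, because the dividing lines depend linearly on the heights. This proves \eqref{coer2}.
\end{proof}

We now return to positive $\ee$. A \emph{$\delta$-close sequence} is a sequence of smooth functions $g_\ee$, $\ee\to0$, such that
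\[
g_\ee\to g\text{ in }W^{1,4},\qquad E_\ee(g_\ee)\to\bar E\le E(h)+\delta,\qquad\|g-h\|_{L^\infty}\le\delta .
\]
By Lemma \ref{lem:comp}, $g$ is then $\delta$-close to $h$. The \emph{modulated energy} of the sequence is
\begin{equation}\label{modE}
\cE=\bar E-E(h)-\gamma\cdot a(g),\qquad 0\le\cE_0\le\cE\le C\delta .
\end{equation}
We write $A_\ee\lesssim\cE$ for $\limsup_{\ee\to0}|A_\ee|\le C\cE$. From now on $u_k=u_k(\nabla g_\ee)$. Define
\[
y_0=\nabla g_\ee-\nabla h\ \text{ on }U,\qquad y_e=\tau\cdot(\nabla g_\ee-p^+)\ \text{ on }R_e .
\]
On $R_e$ we also use the density $d_\ee=\fe_\ee-\sum_k\iota_k\p_n\Phi(u_k)$. Completing the square gives
\begin{equation}\label{deps}
d_\ee=\sum_{\iota_k=0}\fe_{\ee,k}+\sum_{\iota_k\neq0}\Big(\frac\ee2(\p_su_k)^2+\frac{(\ee\iota_k\p_nu_k-\Phi'(u_k))^2}{2\ee}+\frac{w(u_k)}\ee\chi_{\{|u_k|>1\}}\Big).
\end{equation}
Since $\nabla y_e=\p_s\nabla g_\ee$, it follows that
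\begin{equation}\label{tang}
\kappa\ee|\nabla y_e|^2=\ee\sum_k(\p_su_k)^2\le2d_\ee .
\end{equation}

\begin{proposition}[Control of the slopes]\label{prop:slopes}
After decreasing $\delta_0$, every $\delta_0$-close sequence satisfies
\begin{equation}\label{excess}
\int_U\fe_\ee+\sum_e\int_{R_e'}d_\ee\lesssim\cE .
\end{equation}
Moreover, there are cut-offs as in Lemma \ref{lem:cut}, namely $\eta_0$ for the interval $I_0$ and $\eta_e$ for the interval $[3r,4r]$, whose weights $\omega_0,\omega_e\le C$ satisfy
\begin{equation}\label{weighted}
\frac1\ee\int_U\omega_0(\fd)|y_0|^2(1+|\nabla g_\ee|^2)+\sum_e\frac1\ee\int_{R_e'\cap\{|n|\le\rho\}}\omega_e(s)\,y_e^2(1+|\nabla g_\ee|^2)\lesssim\cE .
\end{equation}
\end{proposition}

\begin{proof}
Let $\fe$ be a subsequential weak-$*$ limit of $\fe_\ee\dd x$. The measure $\fe-E(g;\cdot)$ is non-negative and has mass $\cE-\cE_0$. By \eqref{rigid}, $E(g;U)=0$. On $R_e$ the limit of $d_\ee\dd x$ is $\fe-E(g;\cdot)+D_e$. Since $U$ and $R_e'$ are compact, \eqref{coer1} gives \eqref{excess}.

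For $y=y_0$ or $y=y_e$ we have
\[
|y|^2|\nabla g_\ee|^2\le C|y|^2+C\sum_kw(u_k)\chi_{\{|u_k|>1\}},
\]
as one sees by distinguishing $\max_k|u_k|\le2$ from $\max_k|u_k|>2$. The last sum is at most $\ee\fe_\ee$ on $U$ and at most $\ee d_\ee$ on $R_e'$. So it suffices to verify \eqref{cuthyp} with $A=C\cE$, on $U$ and on each $R_e'\cap\{|n|\le\rho\}$.

On $U$ we have $y_0\to0$ in $L^2$ by \eqref{rigid}, and $\ee|\nabla y_0|^2\le C\fe_\ee$. Also $|y_0|^2\le CW(\nabla g_\ee)$ where $|y_0|\le\frac14$. Hence \eqref{cuthyp} holds there.

On $R_e'$ we have \eqref{tang}, and $\lim\int y_e^2\le C|Z|\le C\cE$. If some $\iota_k$ vanishes, then $u_k-u_k(p^+)=\pm|b_k|y_e$. Hence $y_e^2\le Cw(u_k)\le C\ee d_\ee$ where $|y_e|\le\frac14$, and we are done.

It remains to treat a diagonal edge of the square model. Put
\[
P=\iota_1u_1,\quad Q=\iota_2u_2,\quad y=\frac{P-Q}{\sqrt2}=\pm y_e,\quad z=\frac{P+Q}{\sqrt2}.
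\]
By \eqref{deps}, the function $f_P=\sqrt2\,\ee\p_nP-1+P^2$ and its analogue $f_Q$ satisfy $f_P^2+f_Q^2\le C\ee d_\ee$. Their difference and sum are
\[
f_P-f_Q=2\ee\p_ny+2yz,\qquad f_P+f_Q=2\ee\p_nz+y^2+z^2-2 .
\]
The first identity and \eqref{tang} give
\begin{equation}\label{yz}
y^2z^2\le C\ee d_\ee .
\end{equation}
Choose a smooth function $\beta$ with $\beta(t)=t$ for $|t|\le\frac14$, $\beta(t)=0$ for $|t|\ge1$, and $|\beta(t)|\le|t|$. Choose a cut-off $0\le\xi(n)\le1$, supported in $|n|<2\rho$ and equal to $1$ for $|n|\le\rho$. Multiply the second identity by $\xi\beta(y)^2/\ee$ and integrate over $R_e'$. Since $2-y^2\ge1$ where $\beta(y)\ne0$, an integration by parts in $n$ gives
\[
\int\frac{\xi\beta^2}\ee\le-4\int\xi\beta\beta'z\,\p_ny-2\int\xi'\beta^2z+\int\frac{\xi\beta^2z^2}\ee+\int\frac{\xi\beta^2|f_P+f_Q|}\ee ,
\]
with $\beta$ and $\beta'$ evaluated at $y$. The first and third terms on the right are at most $C\int d_\ee$, by \eqref{tang}, \eqref{yz} and Young's inequality. The second tends to zero, because $\nabla g_\ee\to p^\pm$ in $L^4$ on the support of $\xi'$. As $|\beta|\le1$, the fourth is at most $\frac12\int\xi\beta^2/\ee+C\int d_\ee$. Thus $\int\xi\beta(y)^2/\ee\lesssim\cE$, which completes \eqref{cuthyp}.
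\end{proof}

\section{Conservation laws and the force on the facets}

Write $\delta E_\ee(g)=\kappa\ee\Delta^2g-\ee^{-1}\div DW(\nabla g)$ and $N_\ee=(-\nabla g_\ee,1)$. For a smooth field $X:\T\to\R^3$, set
\[
\varphi=X\cdot N_\ee,\qquad \Xi=(\p_1X\cdot N_\ee,\ \p_2X\cdot N_\ee).
\]
Then $b_k\cdot\nabla\varphi=-X'\cdot\nabla u_k+b_k\cdot\Xi$. We insert this in
\[
\int\delta E_\ee(g_\ee)\varphi=\sum_k\int\ee\nabla u_k\cdot\nabla(b_k\cdot\nabla\varphi)+\frac1\ee w'(u_k)\,b_k\cdot\nabla\varphi
\]
and integrate the term $-X'\cdot\nabla\fe_\ee$ by parts. With $S_\ee=\fe_\ee I-\ee\sum_k\nabla u_k\otimes\nabla u_k$, the result is
\begin{equation}\label{noether}
\int_\T\delta E_\ee(g_\ee)\,\varphi=\int_\T S_\ee:\nabla X'+\kappa\ee\,\nabla^2g_\ee:\nabla\Xi+\frac1\ee DW(\nabla g_\ee)\cdot\Xi .
\end{equation}
This is the weak form of the three conservation laws associated with translations. The integrand on the right vanishes wherever $X$ is locally constant.

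\begin{proposition}[Force balance]\label{prop:force}
Let $g_\ee$ be a $\delta_0$-close sequence, and put $c=c(\bar a)$ and $V=V(\bar a)$. There are smooth functions $\varphi_\ee$ such that
\begin{gather}
\|\varphi_\ee-V\|_{L^1}+\|\varphi_\ee-V\|_{L^2}^2\lesssim\cE,\label{force1}\\
\int_\T\delta E_\ee(g_\ee)\,\varphi_\ee-\gamma\cdot c\lesssim\cE .\label{force2}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1. The test field.}
Let $\eta_0,\eta_e$ be the cut-offs of Proposition \ref{prop:slopes}. On the $\rho$-neighbourhood of $\Gamma$ define
\[
Y=X_v(c)\ \text{ in }B(v,2r),\qquad Y=X_v(c)+\eta_e(s)\big(X_{v'}(c)-X_v(c)\big)\ \text{ in }R_e .
\]
The definitions agree on overlaps, and $Y\cdot N_F=c_F$ on $F$ and on $F(\bar a)$. The vector $X_{v'}(c)-X_v(c)$ is orthogonal to the normals of both facets at $e$. It therefore equals $\lambda_e(\tau,\tau\cdot p^+)$ for some $\lambda_e\in\R$. By \eqref{gamma},
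\begin{equation}\label{stretch}
\sum_e\sigma_e\lambda_e=\gamma\cdot c .
\end{equation}
The function $\zeta=1-\eta_0(\fd)$ equals $1$ within distance $\rho/4$ of $\Gamma$. It is supported in the $\rho$-neighbourhood of $\Gamma$, and its gradient is supported in $U$. Define
\[
X=\zeta Y+(1-\zeta)(0,0,c_F)\quad\text{on }F,\qquad \varphi_\ee=X\cdot N_\ee .
\]
The field $X$ is smooth and uniformly Lipschitz, and $X\cdot N_F=c_F$ on $F(\bar a)$. Hence
\[
\varphi_\ee-V=X'\cdot(\nabla h_{\bar a}-\nabla g_\ee).
\]
Since $\nabla g_\ee\to\nabla g$ in $L^4$ and $|\nabla g-\nabla h_{\bar a}|\le C\chi_Z$, estimate \eqref{force1} follows from \eqref{coer2}.

Differentiating $X$ gives
\begin{equation}\label{dX}
\nabla X'=Y'\otimes\nabla\zeta+\sum_e\lambda_e\zeta\eta_e'\,\tau\otimes\tau,\qquad
\Xi=-(Y'\cdot y_0)\nabla\zeta-\sum_e\lambda_e\zeta\eta_e'\,y_e\,\tau .
\end{equation}
We insert these terms in \eqref{noether} one at a time.

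\smallskip\noindent\emph{Step 2. The terms containing $\nabla\zeta$.}
They are supported in $U$. We have $|S_\ee|\le C\fe_\ee$ and
\[
\big|\nabla\big((Y'\cdot y_0)\nabla\zeta\big)\big|\le C|\nabla^2g_\ee|+C\ee^{-1}\omega_0|y_0| .
\]
By Young's inequality and the second bound in \eqref{DW}, their contribution to the integrand of \eqref{noether} is bounded by
\[
C\fe_\ee+C\ee^{-1}\omega_0|y_0|^2(1+|\nabla g_\ee|^2).
\]
Its integral is $\lesssim\cE$ by Proposition \ref{prop:slopes}.

\smallskip\noindent\emph{Step 3. The edge terms in $\Xi$.}
These are supported in $R_e'\cap\{|n|\le\rho\}$ and are parallel to $\tau$. Their contribution to the integrand is
\[
-\lambda_e\Big(\kappa\ee\,\nabla y_e\cdot\nabla(\zeta\eta_e'y_e)+\frac1\ee\zeta\eta_e'\,y_e\,\tau\cdot DW(\nabla g_\ee)\Big).
\]
By \eqref{tang} and the first bound in \eqref{DW}, this is at most
\[
Cd_\ee+C\ee^{-1}\omega_e\,y_e^2(1+|\nabla g_\ee|^2)
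\]
in absolute value. Its integral is again $\lesssim\cE$.

\smallskip\noindent\emph{Step 4. The line tension.}
The remaining term for the edge $e$ is $\lambda_e\int\zeta\eta_e'\,\tau\cdot S_\ee\tau$, where
\[
\tau\cdot S_\ee\tau=\sum_k\iota_k\p_n\Phi(u_k)+d_\ee-\ee\sum_k(\p_su_k)^2 .
\]
The last two terms contribute $\lesssim\cE$ by \eqref{tang} and \eqref{excess}. For the first, integrate by parts in $n$. On the support of $\p_n\zeta$ we have $\nabla g_\ee\to\nabla h$ in $L^4$ by \eqref{rigid}, and $\eta_e'\p_n\zeta$ is uniformly bounded. Moreover $\int\eta_e'\dd s=1$, while $\zeta=1$ at $n=0$ and $\zeta=0$ at $n=\pm\rho$. Therefore
\[
\int\zeta\eta_e'\,\p_n\Phi(u_k)=-\int\eta_e'\,\p_n\zeta\ \Phi(u_k(\nabla h))+o(1)=\iota_k\sigma+o(1).
\]
The edge thus contributes $\lambda_e\sigma\sum_k\iota_k^2=\lambda_e\sigma_e$, up to an error $\lesssim\cE$. Now \eqref{stretch} gives \eqref{force2}.
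\end{proof}

\begin{corollary}[Lower bound on the dissipation]\label{cor:slope}
Every $\delta_0$-close sequence satisfies
\[
\liminf_{\ee\to0}\big\|(-\Delta)^j\delta E_\ee(g_\ee)\big\|^2\ge\|V(\bar a)\|^2-C\cE .
\]
\end{corollary}

\begin{proof}
Let $\tilde\varphi_\ee$ be $\varphi_\ee$ minus its mean. As $\delta E_\ee(g_\ee)$ has mean zero,
\[
\big\|(-\Delta)^j\delta E_\ee(g_\ee)\big\|^2\ge-2\int\delta E_\ee(g_\ee)\varphi_\ee-\|\tilde\varphi_\ee\|^2 .
\]
Taking $b=c(\bar a)$ in \eqref{EL} gives $\gamma\cdot c(\bar a)=-\|V\|^2$. By \eqref{force2}, the lower limit of the first term on the right is at least $2\|V\|^2-C\cE$. Next,
\[
\|\tilde\varphi_\ee\|^2-\|V\|^2=2\int\psi(\bar a)(\varphi_\ee-V)+\|\tilde\varphi_\ee-V\|^2\lesssim\cE,
\]
by \eqref{force1} and the boundedness of $\psi(\bar a)$.
\end{proof}

\section{The facet law}

Let $h_\ee$ be smooth solutions of \eqref{pde} on $[0,T]$ with bounded initial energies and means. The mean is conserved, and
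\begin{equation}\label{diss}
E_\ee(h_\ee(t))+\int_0^t\|\p_th_\ee\|^2=E_\ee(h_\ee(0)).
\end{equation}
Along any sequence $\ee\to0$, the functions $h_\ee$ are equicontinuous in time with values in $H^{-1}$. By Lemma \ref{lem:comp}, their values lie in a compact subset of $W^{1,4}$. The theorems of Arzel\`a--Ascoli and Helly give a subsequence with
\begin{equation}\label{limit}
h_\ee\to g\ \text{ in }C([0,T];W^{1,4}),\qquad E_\ee(h_\ee(t))\to\bar E(t)\ \text{ for every }t .
\end{equation}
Here $g(t)\in\cX$, the function $\bar E$ is non-increasing, $\bar E(t)\ge E(g(t))$, and $\int_0^T\|\p_tg\|^2<\infty$.

\begin{proposition}[Short-time identification]\label{prop:local}
Suppose that $g(0)=h$ is admissible and $\bar E(0)=E(h)$. Then for small $t\ge0$ we have $g(t)=h_{a(t)}$ and $\bar E(t)=E(g(t))$, where $\dot a=c(a)$ and $a(0)=0$.
\end{proposition}

\begin{proof}
Let $\delta\le\delta_0$ be a small number, fixed below; the constants $C$ do not depend on it. Choose $t_1>0$ so that $\|g(t)-h\|_{L^\infty}\le\delta$ on $[0,t_1]$. For each such $t$, the functions $h_\ee(t)$ form a $\delta$-close sequence. Let $a(t)$, $\bar a(t)$, $Z(t)$ and $\cE(t)$ be the associated objects. Let $V$, $\psi$ and $\mu_v$ be evaluated at $\bar a(t)$. The function $a$ belongs to $H^1(0,t_1)$, since it is obtained by testing $g-h$ against the smooth functions $\zeta_F$. Also $a(0)=0$.

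\smallskip\noindent\emph{Step 1. The energy inequality.}
We bound the dissipation in \eqref{diss} from below in two ways: by weak lower semicontinuity, and by Corollary \ref{cor:slope} with Fatou's lemma. Averaging the two bounds gives
\begin{equation}\label{dg}
\begin{aligned}
E(h)-\bar E(t)&\ge\int_0^t\frac12\|\p_tg\|^2+\frac12\|V\|^2-C\cE\\
&=\int_0^t\frac12\|\p_tg-V\|^2+\langle\p_tg,V\rangle-C\cE .
\end{aligned}
\end{equation}
We claim that
\begin{equation}\label{pair}
\begin{aligned}
\int_0^t\langle\p_tg,V\rangle\ge{}&-\gamma\cdot a(t)-\sum_v\mu_v(t)m_v(a(t))-C\delta\cE(t)\\
&-\int_0^t\Big(\frac14\|\p_tg-V\|^2+C(1+|\dot a|)\cE\Big).
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 2. Proof of \eqref{pair} for $j=0$.}
Here $g\in H^1(\T\times(0,t_1))$ and $\psi=V$. On the open set $\{(x,t):x\in F(\bar a(t))\}$, the function $h_{\bar a}+a_F-\bar a_F$ is locally a fixed affine function of $x$ plus $a_F(t)$. Sobolev functions have the same derivatives a.e.\ on the set where they coincide. So $\p_tg=\dot a_F$ a.e.\ on $F(\bar a)\setminus Z$. Using \eqref{EL} with $b=\dot a$, we obtain
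\[
\langle\p_tg,V\rangle\ge-\gamma\cdot\dot a-\sum_v\mu_vm_v(\dot a)-C\int_Z\big(|\p_tg-V|+1+|\dot a|\big).
\]
By Young's inequality and \eqref{coer2}, the last term is at most $\frac14\|\p_tg-V\|^2+C(1+|\dot a|)\cE$ in absolute value. Integrate in time, and integrate the terms $\mu_vm_v(\dot a)$ by parts. Since $|\dot\mu_v|\le C|\dot a|$ and $|m_v(a)|\le C\cE$, we get \eqref{pair}.

\smallskip\noindent\emph{Step 3. Proof of \eqref{pair} for $j=1$.}
Now $\langle\p_tg,V\rangle$ is the duality pairing of $\p_tg$ with $\psi$. Write $g=h_{\bar a}+R$. We have $\p_th_{\bar a}=\sum_F\dot{\bar a}_F\chi_{F(\bar a)}$ with $\dot{\bar a}\in\cV$. By \eqref{EL}, its pairing with $\psi$ is $-\gamma\cdot\dot{\bar a}$. Lemma \ref{lem:vel} allows us to integrate the term containing $\p_tR$ by parts in time, and $R(0)=0$. Hence
\[
\int_0^t\langle\p_tg,V\rangle=-\gamma\cdot\bar a(t)+\int_\T R(t)\psi(t)-\int_0^t\!\!\int_\T R\,\p_t\psi .
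\]
We have $R=a_F-\bar a_F$ on $F(\bar a)\setminus Z$, and $|R|\le C\delta$ everywhere. By \eqref{coer2}, and \eqref{EL} with $b=a-\bar a$,
\[
\Big|\int_\T R\psi+\gamma\cdot(a-\bar a)+\sum_v\mu_vm_v(a)\Big|\le C\delta\cE,\qquad\|R\|_{L^1}\le C\cE .
\]
Finally $\|\p_t\psi\|_{L^\infty}\le C|\dot a|$. This proves \eqref{pair}.

\smallskip\noindent\emph{Step 4. Gronwall's lemma.}
By Lemma \ref{lem:vel} and \eqref{coer1}, $\sum_v|\mu_vm_v(a)|\le\vartheta\cE$. Combining \eqref{modE}, \eqref{dg} and \eqref{pair}, we arrive at
\[
(1-\vartheta-C\delta)\,\cE(t)+\frac14\int_0^t\|\p_tg-V\|^2\le C\int_0^t(1+|\dot a|)\,\cE .
\]
Fix $\delta$ with $C\delta<1-\vartheta$. Since $|\dot a|$ is integrable and $\cE$ is bounded and non-negative, Gronwall's lemma gives $\cE\equiv0$ and $\p_tg=V$ on $[0,t_1]$. By \eqref{coer2}, $a=\bar a\in\cV$ and $g=h_a$. Thus $\p_tg=V$ means $\dot a=c(a)$, and $\cE=0$ means $\bar E=E(h_a)$.
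\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The existence of well-prepared data is Lemma \ref{lem:rec}. Let $h(t)$ be the facet flow, and take any subsequence satisfying \eqref{limit}. Let $t_*$ be the supremum of the times $t$ such that $g=h$ and $\bar E=E(h)$ on $[0,t]$. By \eqref{prepared}, $t=0$ is such a time. Continuity gives $g(t_*)=h(t_*)$. If $t_*>0$, then lower semicontinuity, the monotonicity of $\bar E$ and the continuity of $E(h(\cdot))$ give
\[
E(h(t_*))\le\bar E(t_*)\le\lim_{t\uparrow t_*}\bar E(t)=E(h(t_*)).
\]
So the solutions are again well prepared at time $t_*$. If $t_*<T$, then $h(t_*)$ is admissible. Proposition \ref{prop:local} and uniqueness for $\dot a=c(a)$ then extend both equalities beyond $t_*$, a contradiction. Hence $t_*=T$. The limit does not depend on the subsequence, so the whole family converges.
\end{proof}

\end{document}
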